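\documentclass[10pt]{amsart}
\usepackage[letterpaper,top=3cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincoro}[maintheorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diam}{diam}
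\newcommand{\hRic}{\widehat{\Ric}}

\title[Ricci flows on twisted principal bundles]{Short proofs of type III decay and soliton convergence for Ricci flows on twisted principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Wood's theorems that an invariant Ricci flow on a twisted principal bundle over \(S^1\) with nilpotent fibres is immortal and type III, and that its normalised lift subconverges to a solvsoliton. The curvature bound follows from the lower bound on scalar curvature by a one-variable interpolation. The limit is identified using the Jordan decomposition of the monodromy. We also show that every sequence of times tending to infinity yields a solvsoliton as a subsequential limit, and we compute the limiting length of the base.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

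\section{Introduction}

A solution of the \textit{Ricci flow} equation
\begin{equation}\label{equ:RF}
\frac{\partial g}{\partial t}=-2\ric_g,\qquad g(0)=g_0,
\end{equation}
is \textit{immortal} if it is defined on \([0,\infty)\), and \textit{type III} if, in addition, its curvature is \(O(1/t)\). Rescalings of a type III flow may collapse, and collapse produces local nilpotent symmetry \cite{Lot10}. After the locally homogeneous flows, the first case to consider is that of orbits of codimension one. It is modelled by \textit{twisted principal bundles} over \(S^1\), which are mapping tori of automorphisms of a Lie group (see subsection \ref{subsec:bundles}).

Lauret described the Ricci flow on nilpotent Lie groups \cite{Lau11a}, and B\"ohm--Lafuente showed that blowdowns of immortal homogeneous flows subconverge to expanding solitons \cite{BL18}. Over a circle, type III estimates were proved by Lott--\v{S}e\v{s}um for \(2\)-torus fibres \cite{LS14}, and by Gindi--Streets for principal bundles with three-dimensional nilpotent fibres \cite{GS23}. Related results on blowdown limits appear in \cite{Gin24,Lot26}. Wood recently treated nilpotent fibres of any dimension \cite{Woo26}. The purpose of this paper is to give simpler proofs of his two theorems on long-time behaviour. The first is the following.

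\begin{maintheorem}[{\cite[Thm.~A]{Woo26}}]\label{thm:A}
Let \(M\to S^1\) be a twisted principal \(\sN\)-bundle, with \(\sN\) nilpotent of dimension \(n\). The Ricci flow starting at any invariant metric \(g_0\) exists for all \(t\geq0\), and for \(t>0\) it satisfies
\[
|\Rm_{g(t)}|\leq\frac{C}{t},\qquad \diam(S^1,\check g(t))\leq C_0\sqrt{1+t}.
\]
Here \(\check g\) denotes the quotient metric, \(C=C(n)\), and \(C_0=C_0(g_0)\).
\end{maintheorem}

Wood constructs a bracket flow of Lie algebroids equivalent to the Ricci flow. He then applies the maximum principle to the bracket, to the shape operator of the fibres, and to its derivative. We neither use nor reprove that equivalence, and we need none of these three estimates. In their place we prove an inequality for a single invariant metric with scalar curvature \(R\): for \(\Lambda\geq1\),
\[
R\geq-n\quad\text{and}\quad|\nabla\Rm|\leq\Lambda\qquad\Longrightarrow\qquad|\Rm|\leq C\Lambda^{3/5}.
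\]
If \(K\geq1\) is the maximum of \(t|\Rm|\) over a compact time interval, then after rescaling, Shi's estimate allows \(\Lambda=CK^{3/2}\). Thus \(K\leq CK^{9/10}\), which bounds \(K\).

The second theorem concerns the normalised flow
\begin{equation}\label{equ:NRF}
\frac{\partial g}{\partial t}=-2\ric_g-g,\qquad g(0)=g_0.
\end{equation}
A left-invariant metric on a simply-connected solvable Lie group is a \textit{solvsoliton} with constant \(c\) if \(\Ric-c\Id\) is a derivation of the Lie algebra \cite{Lau11b}.

\begin{maintheorem}\label{thm:B}
Let \(M\to S^1\) be a twisted principal \(\sN\)-bundle, with \(\sN\) nilpotent and simply connected. Let \(\tilde g(t)\) be the lift of an invariant solution of \eqref{equ:NRF} to the universal cover \(\tilde M\), and let \(\tilde p\in\tilde M\).
\begin{enumerate}[(a)]
\item For some sequence \(t_k\to\infty\), the manifolds \((\tilde M,\tilde g(t_k),\tilde p)\) converge in the smooth pointed Cheeger--Gromov topology to a solvsoliton \((\sS,g_\infty,\mathsf e)\) with constant \(-\frac12\).
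\item Every sequence of times tending to infinity has a subsequence with this property.
\end{enumerate}
\end{maintheorem}

Part (a) is \cite[Thm.~C]{Woo26}, and part (b) strengthens it. Wood's proof starts from a compactness theorem for invariant flows, built on an injectivity radius estimate, Hamilton's compactness theorem and limits of Killing fields. He then takes a second limit along the limit flow. When the base collapses, he invokes \cite{BL18} and a consequence of the solution of the Alekseevskii conjecture \cite{BL23}.

Our proof takes one limit of matrix-valued functions of one variable, using the Arzel\`a--Ascoli theorem. The main new point is that, when the base collapses, the monodromy may be replaced by its unipotent part, so that the limit is a \emph{nilpotent} Lie group. One first variation formula on nilpotent groups then finishes both the collapsed and the non-collapsed case. No results on homogeneous Ricci flows or on the structure of homogeneous solitons are needed.

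The same description of the limits determines the asymptotic size of the base.

\begin{maincoro}\label{coro:C}
In the setting of Theorem \ref{thm:B}, let \(\lambda_1,\dots,\lambda_n\) be the eigenvalues of the monodromy on the Lie algebra of \(\sN\). Then
\[
\lim_{t\to\infty}\diam(S^1,\check g(t))^2=\frac12\sum_{i=1}^n(\log|\lambda_i|)^2 .
\]
\end{maincoro}

This contains Wood's result that the base collapses when the monodromy is unipotent \cite[Coro.~D]{Woo26}. For \(2\)-torus fibres, compare \cite{LS14}.

\subsection{Acknowledgements}
Several ingredients come from earlier work. Lemma \ref{lemma:nil} is standard, see \cite{Heb98,Lau11a}, and the use of exponential coordinates for convergence follows \cite{Lau11a}. The functional \(\cI\) in Section \ref{sec:convergence} is due to Gindi--Streets \cite{GS23}. Its evolution in all dimensions, which is equivalent to Lemma \ref{lemma:energy}, is in \cite{Woo26}. So are the division into two cases, the properties of non-collapsed limits, and the use of Lauret's quantity \(R+|\Ric|^2\) on the fibres. We prove what we need of these facts directly.

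That scalar curvature can control the full curvature along a flow with symmetry was shown in the homogeneous case by B\"ohm--Lafuente--Simon \cite{BLS19}. The differential inequality for the mean curvature in Proposition \ref{prop:interpolation} is familiar from width estimates for bands \cite{Gro18}. Discarding the rotational part of the monodromy is in the spirit of the modifications of Gordon--Wilson \cite{GW88}. The use of Sard's theorem in Theorem \ref{thm:B}(b) is a known device for perturbed gradient systems \cite{Ben99}.

\section{Preliminaries}

Throughout, \(n\geq1\), and \(C\) denotes a positive constant that depends only on \(n\) and may change from line to line. We identify inner products with positive definite matrices whenever a basis has been chosen.

\subsection{Nilpotent Lie groups}
Let \((\fn,\mu)\) be a nilpotent Lie algebra with an inner product \(h\), and let \(\mu_{ij}^k\) be the structure constants in an orthonormal basis. By \cite[7.38]{Bes87}, the associated left-invariant metric has Ricci tensor
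\begin{equation}\label{equ:nil-Ricci}
\ric_{pq}=-\frac12\sum_{i,j}\mu_{pi}^j\mu_{qi}^j+\frac14\sum_{i,j}\mu_{ij}^p\mu_{ij}^q .
\end{equation}
For \(A=\operatorname{diag}(a_i)\), this gives
\begin{equation}\label{equ:moment}
\tr(A\Ric)=-\frac14\sum_{i,j,k}(a_i+a_j-a_k)(\mu_{ij}^k)^2 .
\end{equation}
In particular, the scalar curvature is \(-\frac14|\mu|^2\). The tensor \(\delta(A)=\mu(A\cdot,\cdot)+\mu(\cdot,A\cdot)-A\mu(\cdot,\cdot)\) has components \((a_i+a_j-a_k)\mu_{ij}^k\), and it vanishes exactly when \(A\) is a derivation. Set
\[
T=\Ric+\tfrac12\Id,\qquad f(\mu,h)=\tr T^2 .
\]

\begin{lemma}\label{lemma:nil}
Fix \(\mu\), and let a dot denote the derivative along a curve of inner products.
\begin{enumerate}[(i)]
\item If \(\dot h=2hA\), then \(\tr(A\,\dot{\Ric})=\frac12|\delta(A)|^2\).
\item If \(\dot h=-2h(T+D)\), where \(D\) is a symmetric derivation, then \(\dot f=-|\delta(T)|^2\).
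\item Every symmetric derivation commutes with \(T\).
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), we may use the curve \(he^{2tA}\). If \(e_i\) is an orthonormal eigenbasis of \(A\), then \(e^{-ta_i}e_i\) is orthonormal at time \(t\), with structure constants \(e^{-t(a_i+a_j-a_k)}\mu_{ij}^k\). Now differentiate \eqref{equ:moment}.

For (ii), note that \(\dot f\) is linear in \(\dot h\). The term \(-2hD\) contributes nothing, since it is tangent to the pullbacks of \(h\) by the automorphisms \(e^{-tD}\). For the remaining term, use \(\dot f=2\tr(T\,\dot{\Ric})\) and (i) with \(A=-T\).

For (iii), diagonalise the derivation, with eigenvalues \(a_i\). Then \(\mu_{ij}^k=0\) unless \(a_i+a_j=a_k\), so \eqref{equ:nil-Ricci} gives \(\ric_{pq}=0\) unless \(a_p=a_q\).
\end{proof}

\subsection{Invariant metrics on twisted principal bundles}\label{subsec:bundles}
A \textit{twisted principal \(\sN\)-bundle} is a bundle with fibre \(\sN\) whose transition maps have the form \(x\mapsto\psi(x)y\), where \(\psi\in\Aut(\sN)\) is locally constant and \(y\in\sN\) varies smoothly over the base. A metric is \textit{invariant} if left multiplications are isometries in every local trivialisation. (In \cite{Woo26}, left and right are interchanged. Inversion in \(\sN\) passes from one convention to the other.)

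Let \(M\to S^1\) be such a bundle, with \(\sN\) nilpotent. Its pullback \(\tilde M\to\RR\) is a principal bundle with a left \(\sN\)-action, and it is the universal cover of \(M\) when \(\sN\) is simply connected. A generator \(\tau\) of the deck group satisfies \(\tau(x\cdot q)=\varphi(x)\cdot\tau(q)\) for some \(\varphi\in\Aut(\sN)\), called the \textit{monodromy}.

Given an invariant metric and a point \(\tilde p\in\tilde M\), let \(\gamma\) be the integral curve of the unit normal to the fibres with \(\gamma(0)=\tilde p\). The map \((s,x)\mapsto x\cdot\gamma(s)\) identifies
\begin{equation}\label{equ:normal-form}
(\tilde M,\tilde g,\tilde p)\cong\big(\RR\times\sN,\;ds^2+h(s),\;(0,\mathsf e)\big),
\end{equation}
where each \(h(s)\) is a left-invariant metric, that is, an inner product on the Lie algebra \((\fn,\mu)\). The curve \(\gamma\) is a geodesic.

Let \(\ell=2\diam(S^1,\check g)\) be the length of the base. For a suitable orientation of the normal, \(\tau(s+\ell,x)=(s,\varphi(x)y)\) with \(y\in\sN\) constant, because \(\tau\) permutes the integral curves of the normal. Composing \(\tau\) with left multiplication by \(y^{-1}\) shows that
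\begin{equation}\label{equ:periodic}
h(s+\ell)=P^\top h(s)P,\qquad P=\Ad(y^{-1})\circ d\varphi\in\Aut(\fn,\mu).
\end{equation}
If \(\sN\) is connected, inner automorphisms act trivially on the successive quotients of the lower central series of \(\fn\). In that case \emph{\(P\) has the same characteristic polynomial as \(d\varphi\), whatever the metric.}

Write a prime for \(d/ds\). The shape operator and the mean curvature of the fibres are
\[
L=\tfrac12h^{-1}h',\qquad u=\tr L .
\]
A left-invariant field \(U\in\fn\) satisfies \(\nabla_{\partial_s}U=LU\), so \(\nabla_{\partial_s}L=L'\). The Riccati equation reads
\begin{equation}\label{equ:Riccati}
\Rm(U,\partial_s)\partial_s=-(L'+L^2)U .
\end{equation}
In a left-invariant orthonormal frame \(e_i\) of a fibre, the coefficients of its Levi-Civita connection \(\hat\nabla\) are linear in \(\mu\). The Gauss and Codazzi equations therefore give
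\begin{equation}\label{equ:Gauss-Codazzi}
|\Rm(U,V)W|\leq C(|\mu|^2+|L|^2)\qquad\text{for vertical unit vectors }U,V,W.
\end{equation}
Let \(\hRic\) be the Ricci endomorphism of the fibres, and let \(B\) be the vertical block of \(\Ric_g\). Tracing the same equations gives
\begin{gather}
B=\hRic-L'-uL,\qquad \ric(\partial_s,\partial_s)=-u'-|L|^2,\qquad \ric(\partial_s,U)=\tr(L\ad_U),\label{equ:Ricci}\\
-R=2u'+u^2+|L|^2+\tfrac14|\mu|^2.\label{equ:scalar}
\end{gather}
For the mixed term, the Codazzi equation yields \(\operatorname{div}(LU)-\sum_ih(\hat\nabla_{e_i}U,Le_i)\). The divergence vanishes since \(\fn\) is unimodular, and \(\hat\nabla_{e_i}U=\hat\nabla_Ue_i-[U,e_i]\) with \(\hat\nabla_U\) skew-symmetric.

By \eqref{equ:periodic}, shifting \(s\) by \(\ell\) conjugates \(L\), \(L'\) and \(\hRic\) by \(P\). Traces of their products are therefore \(\ell\)-periodic.

\subsection{Standard facts on the Ricci flow}
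We use the following two results.
\begin{enumerate}[(i)]
\item A complete metric with \(|\Rm|\leq K\) has a complete Ricci flow of bounded curvature, defined for a time depending only on \(K\) and the dimension \cite{Shi89}. Such a flow is unique \cite{CZ06}.
\item If a complete Ricci flow has \(|\Rm|\leq K\) on \([t_0-1/K,t_0]\), then \(|\nabla^j\Rm|\leq C_jK^{1+j/2}\) at time \(t_0\), where \(C_j\) depends only on \(j\) and the dimension \cite{Shi89}.
\end{enumerate}
Since the base is compact, invariant metrics are complete and have bounded curvature. By uniqueness on \(\tilde M\), their Ricci flows remain invariant. The scalar curvature is then a function on \(S^1\), so the maximum principle applies to \(\partial_tR\geq\Delta R+\frac{2}{n+1}R^2\) and gives
\begin{equation}\label{equ:R-lower}
R\geq-\frac{n+1}{2t}\geq-\frac nt .
\end{equation}

\section{Type III estimates}

This section proves Theorem \ref{thm:A}.

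\subsection{Curvature estimate}

\begin{prop}\label{prop:interpolation}
If an invariant metric satisfies \(R\geq-n\) and \(|\nabla\Rm|\leq\Lambda\) everywhere, with \(\Lambda\geq1\), then \(|\Rm|\leq C\Lambda^{3/5}\).
\end{prop}

\begin{proof}
As \(\tilde p\) is arbitrary, it suffices to bound the curvature at \(s=0\). At the extrema of the periodic function \(u\), equation \eqref{equ:scalar} gives \(u^2\leq n\). Hence \(|u|\leq\sqrt n\) everywhere, and integrating \eqref{equ:scalar} gives
\begin{equation}\label{equ:L2}
\int_{-1}^1\Big(|L|^2+\tfrac14|\mu|^2\Big)ds\leq2n+4\sqrt n .
\end{equation}
Let \(\rho(s)\) be a component of \(\Rm\) in a parallel orthonormal frame along \(\gamma\) containing \(\partial_s\). Then \(|\rho'|\leq\Lambda\). By \eqref{equ:Riccati} and \eqref{equ:Gauss-Codazzi},
\[
\rho=v'+w,\qquad |v|\leq|L|,\qquad |w|\leq C(|\mu|^2+|L|^2),
\]
where \(v\) is either zero or, up to sign, a component of \(L\).

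For \(0<r\leq1\), let \(\phi(s)=r^{-2}\max\{r-|s|,0\}\), which has integral one. Integration by parts, the Cauchy--Schwarz inequality and \eqref{equ:L2} give
\[
|\rho(0)|\leq r\Lambda+\Big|\int\phi\rho\,ds\Big|
\leq r\Lambda+\frac1{r^2}\int_{-r}^r|v|\,ds+\frac1r\int_{-r}^r|w|\,ds
\leq r\Lambda+Cr^{-3/2}.
\]
Take \(r=\Lambda^{-2/5}\).
\end{proof}

\begin{prop}\label{prop:typeIII}
Every invariant Ricci flow on \(M\) satisfies \(|\Rm|\leq C/t\) and extends to \([0,\infty)\).
\end{prop}

\begin{proof}
Suppose that the flow is defined on \([0,t_1]\), and let \(K\) be the maximum of \(t|\Rm|\) on \(S^1\times[0,t_1]\). We may assume that \(K\geq1\) and, after a parabolic rescaling, that the maximum is attained at \(t=1\). Then \(|\Rm|\leq2K\) for \(t\in[\frac12,1]\), so Shi's estimate gives \(|\nabla\Rm|\leq CK^{3/2}\) at \(t=1\). By \eqref{equ:R-lower} and Proposition \ref{prop:interpolation},
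\[
K\leq CK^{9/10}.
\]
Thus \(K\) is bounded in terms of \(n\) alone. In particular, the curvature cannot blow up in finite time, so the flow extends to all positive times.
\end{proof}

\subsection{Diameter estimate}
Let \(E=\int_{S^1}|L|^2\,ds\), and write a dot for the time derivative.

\begin{lemma}\label{lemma:energy}
Along an invariant Ricci flow, \(\dot\ell=E\) and
\[
\dot E=-\int_{S^1}\Big(|L|^4+2|L'|^2+|\delta(L)|^2+|Z|^2\Big)ds,
\]
where \(Z(s)\in\fn\) is defined by \(h(Z,U)=-2\tr(L\ad_U)\).
\end{lemma}

\begin{proof}
Fix the coordinates \eqref{equ:normal-form} at one time \(t_0\). At nearby times, the length element of the base is \(a\,ds\) and the unit normal is \(a^{-1}(\partial_s-\xi)\), for some \(a(s,t)>0\) and \(\xi(s,t)\in\fn\). Taking the Lie derivative of the metric along the normal gives
\[
L=a^{-1}\big(\tfrac12h^{-1}h'+(\ad_\xi)^{\rm sym}\big),
\]
where the superscript denotes the \(h\)-symmetric part. At time \(t_0\) we have \(a=1\) and \(\xi=0\), and \eqref{equ:Ricci} gives
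\[
\dot a=u'+|L|^2,\qquad \dot h=-2hB,\qquad \dot\xi=Z .
\]
The first equation integrates to \(\dot\ell=E\). Moreover \(\dot L=-\dot aL-B'+2[B,L]+(\ad_Z)^{\rm sym}\), and so
\[
\partial_t(a\tr L^2)=-(u'+|L|^2)|L|^2-2\tr(LB')-|Z|^2 .
\]
Substitute \(B=\hRic-L'-uL\). Since \(h'=2hL\), Lemma \ref{lemma:nil}(i) gives \(2\tr(L\,\hRic{}')=|\delta(L)|^2\). Therefore
\[
\partial_t(a\tr L^2)=-|L|^4-2|L'|^2-|\delta(L)|^2-|Z|^2+\big(2\tr(LL')+u|L|^2\big)' .
\]
The last term integrates to zero over a period.
\end{proof}

By the Cauchy--Schwarz inequality, \(\ell\dot E\leq-\ell\int_{S^1}|L|^4\,ds\leq-E^2\). Hence \(\frac{d^2}{dt^2}\ell^2=2E^2+2\ell\dot E\leq0\), and
\[
\ell(t)^2\leq\ell(0)^2+2\ell(0)E(0)\,t .
\]
Together with Proposition \ref{prop:typeIII}, this proves Theorem \ref{thm:A}.

\section{Convergence}\label{sec:convergence}

We turn to Theorem \ref{thm:B} and Corollary \ref{coro:C}. From now on, \(\sN\) is simply connected, and all quantities refer to an invariant solution \(g(t)\) of \eqref{equ:NRF}. We have \(g(t)=e^{-t}\bar g(e^t-1)\), where \(\bar g\) solves \eqref{equ:RF}. Time derivatives of \(g\) and of its curvature are universal polynomial expressions in the tensors \(\nabla^i\Rm\). Hence Theorem \ref{thm:A} and Shi's estimates give
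\begin{equation}\label{equ:bounds}
|\nabla^j\Rm|+|\partial_t^jg|\leq C_j\qquad\text{for all }j\geq0\text{ and }t\geq1.
\end{equation}

\subsection{Compactness}
Let \(t_k\to\infty\). Write \(\tilde g(t_k)=ds^2+h_k(s)\) as in \eqref{equ:normal-form}, and identify \(\fn\) with \(\RR^n\) by an \(h_k(0)\)-orthonormal basis. Let \(\mu_k\) be the resulting bracket on \(\RR^n\), and let \(\ell_k\) and \(P_k\) be as in \eqref{equ:periodic}.

\begin{lemma}\label{lemma:compact}
Along a subsequence, \(\mu_k\) converges to the bracket \(\mu_\infty\) of a simply-connected nilpotent group \(\sN_\infty\), and \(h_k\) converges in \(C^\infty_{\rm loc}(\RR)\) to a curve of inner products \(h_\infty\) with \(h_\infty(0)=\Id\). Moreover,
\[
(\tilde M,\tilde g(t_k),\tilde p)\to\big(\RR\times\sN_\infty,\;g_\infty=ds^2+h_\infty(s),\;(0,\mathsf e)\big)
\]
in the smooth pointed Cheeger--Gromov topology.
\end{lemma}

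\begin{proof}
Fix a time \(t\geq1\). By \eqref{equ:periodic}, the quantity \(|h(LV,V)|\) attains its maximum over all vertical unit vectors along \(\gamma\). A maximiser \(V\) is an eigenvector of \(L\), and extending it by parallel transport shows that \(h(L'V,V)=0\). By \eqref{equ:Riccati}, the square of its eigenvalue is at most \(|\Rm|\). Thus \(|L|\leq C\).

Let \(\mathsf L(s)\) be the matrix of \(L\) in the parallel extension along \(\gamma\) of an \(h(0)\)-orthonormal basis. By \eqref{equ:Riccati}, \eqref{equ:bounds} and induction, every derivative of \(\mathsf L\) is bounded independently of \(t\). Equation \eqref{equ:scalar} then gives \(|\mu|\leq C\). Since \(\nabla_{\partial_s}U=LU\) for \(U\in\fn\), we have \(h=J^\top J\), where \(J'=\mathsf LJ\) and \(J(0)=\Id\). So \(h_k\), \(h_k^{-1}\) and their derivatives are uniformly bounded on compact intervals. The first claim follows from the Arzel\`a--Ascoli theorem, since the Jacobi identity and nilpotency are closed conditions.

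In exponential coordinates \((s,X)\in\RR\times\RR^n\), which are global,
\[
\tilde g(t_k)=ds^2+h_k(s)(\theta_k,\theta_k),\qquad
\theta_k=\sum_{j=0}^{n-1}\frac{(-\ad_{\mu_k}X)^j}{(j+1)!}\,dX .
\]
These metrics converge smoothly on compact sets to \(g_\infty\).
\end{proof}

\subsection{Structure of the limits}
Consider the Gindi--Streets functional \(\cI=E+\frac12\ell\). Under rescaling, \(E\) behaves as \(\ell^{-1}\). The normalisation therefore adds \(-\frac12\ell\) to \(\dot\ell\) and \(\frac12E\) to \(\dot E\) in Lemma \ref{lemma:energy}, so that
\begin{equation}\label{equ:I}
\dot\ell=\cI-\ell,\qquad
\dot{\cI}=-\int_{S^1}\Big(\big(|L|^2-\tfrac12\big)^2+2|L'|^2+|\delta(L)|^2+|Z|^2\Big)ds .
\end{equation}
Hence \(\cI\) decreases to a limit \(\ell_\infty\geq0\), and the first equation gives \(\ell\to\ell_\infty\). The bounds on \(\partial_t^jg\) in \eqref{equ:bounds} give \(|d^j\ell/dt^j|\leq C_j\ell\), so \(\cI=\dot\ell+\ell\) has bounded second derivative. A function with a finite limit at infinity and bounded second derivative has derivative tending to zero. Thus \(\dot{\cI}\to0\).

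\begin{prop}\label{prop:structure}
For every limit in Lemma \ref{lemma:compact}, there is a derivation \(A\) of \(\mu_\infty\) such that
\[
h_\infty(s)=e^{sA^\top}e^{sA}.
\]
If \(\ell_\infty>0\), then \(A\) can be chosen symmetric with \(|A|^2=\frac12\). If \(\ell_\infty=0\), then \(A\) can be chosen nilpotent.
\end{prop}

\begin{proof}
Suppose that \(\ell_\infty>0\). The integrand in \eqref{equ:I} is nonnegative and its period is bounded below, so its integral over any bounded interval tends to zero. The limit therefore satisfies \(L'=0\), \(\delta(L)=0\) and \(|L|^2=\frac12\). Take \(A=L\).

Now suppose that \(\ell_\infty=0\). Let \(\mathcal P_k\) be the operator \(b\mapsto P_k^\top bP_k\) on symmetric matrices. Its eigenvalues are the pairwise products of those of \(P_k\), so its characteristic polynomial does not depend on \(k\). Write this polynomial as a constant multiple of \((z-1)^mq(z)\), where \(q(z)=\sum_jq_jz^j\) and \(q(1)=1\). Using \eqref{equ:periodic}, set
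\[
b_k(s):=q(\mathcal P_k)h_k(s)=\sum_jq_j\,h_k(s+j\ell_k).
\]
Since \(\ell_k\to0\) and \(\sum_jq_j=1\), we have \(b_k\to h_\infty\) in \(C^1_{\rm loc}\).

By the Cayley--Hamilton theorem, \((\mathcal P_k-1)^mb_k(s)=0\). The semisimple part of \(\mathcal P_k\) therefore fixes \(b_k(s)\). The multiplicative Jordan decomposition of \(\mathcal P_k\) is induced by that of \(P_k\). Hence, if \(Q_k\) is the unipotent part of \(P_k\), then
\begin{equation}\label{equ:unipotent}
b_k(s+\ell_k)=\mathcal P_kb_k(s)=Q_k^\top b_k(s)Q_k .
\end{equation}
A linear algebraic group contains the unipotent parts of its elements \cite[4.4]{Bor91}, so \(Q_k\in\Aut(\mu_k)\). The matrix \(\exp(r\log Q_k)\) is polynomial in \(r\) and is an automorphism for all \(r\in\ZZ\), hence for all \(r\in\RR\). Thus \(A_k=\ell_k^{-1}\log Q_k\) is a nilpotent derivation of \(\mu_k\).

We claim that the sequence \(A_k\) is bounded. For large \(k\), choose a \(b_k(0)\)-orthonormal basis in which \(Q_k\) is upper triangular with unit diagonal. As \(b_k(0)\to\Id\), these changes of basis and their inverses are bounded. In such a basis, \eqref{equ:unipotent} and the \(C^1\) bound on \(b_k\) give \(Q_k^\top Q_k=\Id+O(\ell_k)\). So \(Q_k^{-1}\) is bounded, and
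\[
Q_k-(Q_k^\top)^{-1}=O(\ell_k).
\]
The strictly upper triangular part of the left-hand side is \(Q_k-\Id\). Hence \(\log Q_k=O(\ell_k)\), proving the claim.

A subsequence of \(A_k\) now converges to a nilpotent derivation \(A\) of \(\mu_\infty\). By \eqref{equ:unipotent}, we have \(b_k(s)=e^{sA_k^\top}b_k(0)e^{sA_k}\) for all \(s\in\ell_k\ZZ\). Letting \(k\to\infty\) gives the formula for \(h_\infty\) on all of \(\RR\).
\end{proof}

Let \(\alpha_r\) be the automorphism of \(\sN_\infty\) with differential \(e^{-rA}\). Proposition \ref{prop:structure} says that \(g_\infty\) is left-invariant on the simply-connected solvable group
\[
\sS=\RR\ltimes\sN_\infty,\qquad (r,y)(s,x)=(r+s,\,y\,\alpha_r(x)),\qquad[\partial_s,U]=-AU .
\]
The operator \(\ad(c\,\partial_s+U)\) takes values in the Lie algebra \(\fn_\infty\) of \(\sN_\infty\), and it acts as \(-cA\) on the successive quotients of the lower central series of \(\fn_\infty\). By Engel's theorem, \emph{\(\sS\) is nilpotent when \(\ell_\infty=0\).}

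\subsection{Subconvergence to solvsolitons}
Define a nonnegative function of time by
\[
F(t)=\begin{cases}
\big|\Ric_{\tilde g(t)}+\frac12\Id\big|^2(\tilde p)&\text{if }\ell_\infty=0,\\[3pt]
\big|\hRic_{\tilde g(t)}+\frac12\Id\big|^2(\tilde p)&\text{if }\ell_\infty>0.
\end{cases}
\]

\begin{proof}[Proof of Theorem \ref{thm:B}(a)]
Since \(F\geq0\), there is a sequence \(t_k\to\infty\) with
\begin{equation}\label{equ:good-times}
\liminf_{k\to\infty}\dot F(t_k)\geq0 .
\end{equation}
Take any such sequence, and pass to a limit \((\sS,g_\infty)\) as above. We show that it is a solvsoliton.

Suppose that \(\ell_\infty=0\), and let \(T=\Ric_{g_\infty}+\frac12\Id\). The number \(\dot F(t_k)\) is the first variation of \(g\mapsto|\Ric_g+\frac12\Id|^2(\tilde p)\) at \(\tilde g(t_k)\) in the direction \(-2\ric_g-g\). This is a continuous function of the \(4\)-jet of the metric, so it converges to the corresponding variation at \(g_\infty\). There the metric and the direction are both left-invariant on the nilpotent group \(\sS\). Lemma \ref{lemma:nil}(ii) gives \(\dot F(t_k)\to-|\delta(T)|^2\), and \eqref{equ:good-times} forces \(T\) to be a derivation.

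Suppose that \(\ell_\infty>0\), and let \(T=\hRic+\frac12\Id\) on the fibre \(s=0\) of the limit. Here \(F=f(\mu,h)\), where \(h\) is the metric on the fibre through \(\tilde p\). This metric evolves by \(\dot h=-2h(B+\frac12\Id)\). In the limit \(L=A\) is constant, so by \eqref{equ:Ricci}, at the times \(t_k\),
\[
B+\tfrac12\Id\;\longrightarrow\;T-(\tr A)A .
\]
As \(A\) is a symmetric derivation, Lemma \ref{lemma:nil}(ii) again gives \(\dot F(t_k)\to-|\delta(T)|^2\). Thus \(T\) is a derivation of \(\fn_\infty\).

We have \(|A|^2=\frac12\). Also \(\tr(A\ad_U)=0\), since \(A\ad_U\) maps each term of the lower central series of \(\fn_\infty\) into the next. So by \eqref{equ:Ricci},
\[
\Ric_{g_\infty}+\tfrac12\Id=0\oplus\big(T-(\tr A)A\big)\qquad\text{on }\RR\partial_s\oplus\fn_\infty .
\]
The second summand is a derivation of \(\fn_\infty\), and it commutes with \(A\) by Lemma \ref{lemma:nil}(iii). Hence \(\Ric_{g_\infty}+\frac12\Id\) is a derivation of the Lie algebra of \(\sS\).
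\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(b)]
It suffices to show that \(\dot F\to0\), for then every sequence satisfies \eqref{equ:good-times}. Both \(F\) and \(\ddot F\) are bounded for \(t\geq1\), by \eqref{equ:bounds} and the bound \(|\mu|\leq C\) in the proof of Lemma \ref{lemma:compact}. So it suffices to show that \(F\) converges.

Let \(d=n+1\) if \(\ell_\infty=0\), and \(d=n\) otherwise. Formula \eqref{equ:nil-Ricci} extends \(f(\cdot,\Id)\) to a polynomial on \(\Lambda^2(\RR^d)^*\otimes\RR^d\), whose gradient is \(-\delta(T)\) by \eqref{equ:moment}. Suppose that \(\liminf F<c<\limsup F\). Then there are times \(t_k\to\infty\) with \(F(t_k)=c\) and \(\dot F(t_k)\geq0\). The proof of part (a) produces a bracket with \(f=c\) and \(\delta(T)=0\), so \(c\) is a critical value of this polynomial. By Sard's theorem, the critical values contain no open interval. Therefore \(\liminf F=\limsup F\).
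\end{proof}

\subsection{Length of the base}

\begin{proof}[Proof of Corollary \ref{coro:C}]
We must show that \(\sum_i(\log|\lambda_i|)^2=\frac12\ell_\infty^2\). Take a limit as in Lemma \ref{lemma:compact}. Since \(P_k^\top P_k=h_k(\ell_k)\) is bounded, we may assume that \(P_k\to P\). The matrix \(P\) has eigenvalues \(\lambda_i\) and satisfies \(h_\infty(s+\ell_\infty)=P^\top h_\infty(s)P\).

If \(\ell_\infty=0\), then \(P\) is orthogonal and both sides vanish. If \(\ell_\infty>0\), then \(h_\infty(s)=e^{2sA}\) with \(A\) symmetric, and \(W=Pe^{-\ell_\infty A}\) satisfies \(W^\top e^{2sA}W=e^{2sA}\) for all \(s\). So \(W\) is orthogonal and commutes with \(A\). The numbers \(\log|\lambda_i|\) are therefore the eigenvalues of \(\ell_\infty A\), and the formula follows from \(|A|^2=\frac12\).
\end{proof}

\begin{thebibliography}{Woo26}

\bibitem[Ben99]{Ben99} M.~Bena\"im, \textit{Dynamics of stochastic approximation algorithms}, S\'eminaire de Probabilit\'es XXXIII, Lecture Notes in Math. 1709, Springer, 1999, 1--68.

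\bibitem[Bes87]{Bes87} A.~L.~Besse, \textit{Einstein manifolds}, Springer, 1987.

\bibitem[BL18]{BL18} C.~B\"ohm and R.~A.~Lafuente, \textit{Immortal homogeneous Ricci flows}, Invent. Math. 212 (2018), 461--529.

\bibitem[BL23]{BL23} C.~B\"ohm and R.~A.~Lafuente, \textit{Non-compact Einstein manifolds with symmetry}, J. Amer. Math. Soc. 36 (2023), 591--651.

\bibitem[BLS19]{BLS19} C.~B\"ohm, R.~A.~Lafuente and M.~Simon, \textit{Optimal curvature estimates for homogeneous Ricci flows}, Int. Math. Res. Not. (2019), 4431--4468.

\bibitem[Bor91]{Bor91} A.~Borel, \textit{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem[CZ06]{CZ06} B.-L.~Chen and X.-P.~Zhu, \textit{Uniqueness of the Ricci flow on complete noncompact manifolds}, J. Differential Geom. 74 (2006), 119--154.

\bibitem[Gin24]{Gin24} S.~Gindi, \textit{Ricci flows with nilpotent symmetry and zero bundle curvature}, arXiv:2410.13188.

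\bibitem[Gro18]{Gro18} M.~Gromov, \textit{Metric inequalities with scalar curvature}, Geom. Funct. Anal. 28 (2018), 645--726.

\bibitem[GS23]{GS23} S.~Gindi and J.~Streets, \textit{Four-dimensional generalized Ricci flows with nilpotent symmetry}, Commun. Contemp. Math. 25 (2023), no.~7; arXiv:2109.07562.

\bibitem[GW88]{GW88} C.~S.~Gordon and E.~N.~Wilson, \textit{Isometry groups of Riemannian solvmanifolds}, Trans. Amer. Math. Soc. 307 (1988), 245--269.

\bibitem[Heb98]{Heb98} J.~Heber, \textit{Noncompact homogeneous Einstein spaces}, Invent. Math. 133 (1998), 279--352.

\bibitem[Lau11a]{Lau11a} J.~Lauret, \textit{The Ricci flow for simply connected nilmanifolds}, Comm. Anal. Geom. 19 (2011), 831--854.

\bibitem[Lau11b]{Lau11b} J.~Lauret, \textit{Ricci soliton solvmanifolds}, J. Reine Angew. Math. 650 (2011), 1--21.

\bibitem[Lot10]{Lot10} J.~Lott, \textit{Dimensional reduction and the long-time behavior of Ricci flow}, Comment. Math. Helv. 85 (2010), 485--534.

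\bibitem[Lot26]{Lot26} J.~Lott, \textit{Under Ricci flow, a 3-torus goes flat}, arXiv:2608.30027.

\bibitem[LS14]{LS14} J.~Lott and N.~\v{S}e\v{s}um, \textit{Ricci flow on three-dimensional manifolds with symmetry}, Comment. Math. Helv. 89 (2014), 1--32.

\bibitem[Shi89]{Shi89} W.-X.~Shi, \textit{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. 30 (1989), 223--301.

\bibitem[Woo26]{Woo26} H.~Wood, \textit{Ricci flows and bracket flows on twisted principal bundles}, arXiv:2611.02477.

\end{thebibliography}

\end{document}
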